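\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\LL}{\mathbf L}
\newcommand{\WW}{\mathbf W}

\title{Local Strong Factorization for Toric Varieties:\\ a Reduction to Chains of Rational Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the form of Oda's strong factorization conjecture in which the centers may be chosen separately in each invariant affine chart. We prove that, in arbitrary dimension, it is equivalent to a single special case, which compares the standard resolutions of the hypersurfaces $pq=z_1^{k_1}\cdots z_d^{k_d}$. This case is left open. The proof is an induction on the weights of a one parameter subgroup, of a kind previously carried out only in dimension three.
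\end{abstract}

\section{Introduction}

Let $N$ be a lattice of rank $n$ with dual $M$, and let $\sigma\subset N_\R$ be a smooth cone of dimension $n$. The \emph{coordinates} of $\sigma$ are the elements $y_1,\dots,y_n$ of the basis of $M$ dual to its generators. Given a set $I$ of at least two indices, the \emph{star subdivision} of $\sigma$ at the coordinates $y_i$, $i\in I$, consists of one cone for each $i\in I$. Its coordinates are obtained by replacing $y_j$ with $y_j-y_i$ for all $j\in I\setminus\{i\}$. These cones are the charts of the blowup of affine space along a coordinate subspace. When $|I|=2$ we speak of a \emph{bisection}.

A \emph{dissection} is a finite set $P$ of smooth $n$-dimensional cones with disjoint interiors. Its support $|P|$ is their union. The cones are not required to meet along faces. A \emph{blowup} of $P$ is a dissection obtained by repeatedly replacing one cone with the cones of one of its star subdivisions. We write $P\sim Q$ when $P$ and $Q$ have a common blowup, and we consider the statement
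\begin{itemize}
\item[$\LL(n)$:] \emph{in a lattice of rank $n$, any two dissections with $|P|=|Q|$ satisfy $P\sim Q$.}
\end{itemize}
Geometrically, one starts from a proper birational toric map between two smooth toric varieties. On each side one blows up, passes to the affine charts, and continues independently in each chart. The aim is to end with the same finite set of charts on both sides.

Here is a special case. Let $t,x_1,\dots,x_{n-1}$ be a basis of $M$ and let $A=a_1\cdots a_k$ be a word in the letters $x_1,\dots,x_{n-1}$. Setting $s_i=a_1+\dots+a_i$ and $s_0=0$, we get a dissection $D(A)$ made of the cones
\[
\{x_1\ge0,\ \dots,\ x_{n-1}\ge 0,\ \ s_{i-1}\le t\le s_i\},\qquad i=1,\dots,k .
\]
If $x_j$ occurs $k_j$ times in $A$, then $D(A)$ describes a resolution of the hypersurface $pq=\prod_j z_j^{k_j}$. Its fibers over the space of the $z_j$ are chains of rational curves. We consider the statement
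\begin{itemize}
\item[$\WW(n)$:] \emph{$D(A)\sim D(B)$ whenever the word $B$ is a rearrangement of the word $A$.}
\end{itemize}
Our result is that this case contains the whole problem.

\begin{teo}\label{main}
For every $n$ the following are equivalent:
\begin{enumerate}
\item[1)] $\WW(d)$ holds for all $d\le n$;
\item[2)] $\LL(d)$ holds for all $d\le n$;
\item[3)] for every finite family of smooth cones of dimension at most $n$ in a lattice, there is a single smooth fan which induces a blowup on each member of the family.
\end{enumerate}
\end{teo}

We stress that this is a reduction. We do not prove $\WW(n)$ for any $n\geq 4$, and so we prove neither Oda's conjecture nor its local form $\LL(n)$ in these dimensions.

Some words on earlier work are in order. Oda \cite{Oda} conjectured that two smooth fans with the same support have a common refinement which is reached from each of them by smooth star subdivisions of fans. In dimension $n$ this implies $\LL(n)$ (Proposition \ref{odaL}). The weak version, which allows blowups and blowdowns in any order, was proved by Morelli \cite{Mor} and W{\l}odarczyk \cite{Wlo}, see also \cite{AMR}. Strong factorization along one valuation is due to Christensen \cite{Chr} in dimension three and to Karu \cite{Karu} in general, see also \cite{CS}. There a single chart is followed at each step and the centers may depend on the valuation, while $\LL(n)$ asks for one finite tree of charts on each side that serves all valuations. Da Silva and Karu \cite{DSK} proposed a conjectural algorithm for Oda's problem, and Adiprasito and Pak \cite{AP} proved its weighted version.

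Recently Tschinkel and Zhang \cite{TZ} proved Oda's conjecture in dimension three. They fix a vector $v\in N$ and argue by induction on the largest absolute value $m$ of a coordinate of $v$ in a maximal cone. They make the cones attaining $m$ common to the two fans, and they treat the case $m=1$ by projecting along $v$. We use this scheme. Theorem \ref{main} says that, for the local problem, its inductive step can be carried out in every dimension.

A new difficulty appears from dimension four on. In \cite{TZ} both fans are subdivided along all the walls whose primitive normal takes the value $m$ on $v$. This process stops because the new normals of this kind stay in the convex hull of the old ones, and in higher dimension that fails (Remark \ref{obstacle}). We therefore never create a new normal of this kind, and proceed as follows. Let $U$ be the intersection of the hyperplanes in question.
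\begin{enumerate}
\item[1)] Near the cones of $U$ whose strata are fixed by the $m$-th roots of unity in the subgroup $v$, we cut out regions common to the two dissections. On each of them a \emph{different} vector has all its coordinates in $\{0,\pm1\}$ (Section \ref{sec:central}).
\item[2)] We divide what is left into pieces on each of which the normals in question span a smaller space (Section \ref{sec:remote}).
\end{enumerate}

Section \ref{sec:prel} collects general facts on dissections, and Section \ref{sec:flat} relates the case $m=1$ to words. Section \ref{sec:algo} contains the subdivision algorithm needed in both steps. Theorem \ref{main} is proved in Section \ref{sec:proof}. In Section \ref{sec:game} we deduce a sufficient condition for $\LL(n)$ that mentions only words.

\section{Dissections and fans}\label{sec:prel}

We do not know a priori that $\sim$ is transitive. We only use two obvious rules. If some blowups $P'$, $Q'$ of $P$, $Q$ satisfy $P'\sim Q'$, then $P\sim Q$. If $P=\bigsqcup P_i$ and $Q=\bigsqcup Q_i$ with $P_i\sim Q_i$ for all $i$, then $P\sim Q$. Blowups of a cone of lower dimension are taken in the lattice of its linear span.

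A cone is \emph{adapted} to a linear form if the form does not take both signs on it. We need the following result of De Concini and Gaiffi, a variant of one in \cite{DCP}.

\begin{teo}[{\cite[Section 4]{DCG}}]\label{dcg}
Given a smooth fan and a finite subset of $M$, there is a sequence of star subdivisions of the fan along two dimensional cones after which every cone is adapted to every form in the subset.
\end{teo}

\begin{prop}\label{odaL}
Oda's conjecture in dimension $n$ implies $\LL(n)$.
\end{prop}
\begin{proof}
Apply Theorem \ref{dcg} to each cone of $P$ and of $Q$ separately, with the coordinates of all the cones as forms. Whenever $\sigma\in P$ and $\tau\in Q$ overlap, we obtain two smooth fans with support $\sigma\cap\tau$. Apply the conjecture to each of these pairs.
\end{proof}

\begin{prop}\label{fan}
Assume $\LL(e)$ for all $e\le d$. Let $\mathcal F$ be a finite family of smooth cones of dimension at most $d$ in a lattice. Then there is a smooth fan $\Sigma$, with support $\bigcup\mathcal F$, such that for every $\sigma\in\mathcal F$ the cones of $\Sigma$ of dimension $\dim\sigma$ contained in $\sigma$ form a blowup of $\sigma$.
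\end{prop}
\begin{proof}
We use induction on $d$, the case $d\le1$ being trivial. Take a rational hyperplane arrangement such that each member of $\mathcal F$ is a union of its cells, and use Theorem \ref{dcg} to adapt each member to its equations. A closed $d$-dimensional cell receives a dissection from each member containing it. By repeated use of $\LL(d)$ these dissections have a common blowup.

We may therefore assume that the relative interior of each $d$-dimensional cone $\tau\in\mathcal F$ meets no other member. Let $c_\tau$ be the sum of its generators. The cones $\R_{\ge0}c_\tau+\rho$, with $\rho$ a facet of $\tau$, form a star subdivision of $\tau$. Apply the inductive hypothesis to all these facets together with the members of dimension less than $d$, and let $\Sigma'$ be the resulting fan. Adding to $\Sigma'$ the cones $\R_{\ge0}c_\tau+\rho'$, for $\rho'\in\Sigma'$ in the boundary of $\tau$, we obtain a smooth fan $\Sigma$. It has the required property, because a blowup of $\rho$ induces one of $\R_{\ge0}c_\tau+\rho$.
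\end{proof}

\section{Dissections of height one}\label{sec:flat}

Following \cite{TZ}, the \emph{height} of a cone, or of a dissection, with respect to $u\in N$ is the maximum of $|y(u)|$ over all its coordinates $y$. In this section $u$ is primitive.

\begin{defin}
A cone of height one is \emph{$u$-flat} if it has at most one coordinate $a$ with $a(u)=1$ and at most one coordinate $a'$ with $a'(u)=-1$. Its \emph{base} is its image in $N_\R/\R u$.
\end{defin}

The base is a smooth cone. Its coordinates are those vanishing at $u$, together with $a+a'$ when both $a$ and $a'$ exist. Any cone of height one is divided into $u$-flat cones by repeated bisections at pairs of coordinates with the same nonzero value at $u$.

\begin{lemma}\label{lift}
Given a $u$-flat cone and a star subdivision of its base, the cone has a blowup made of $u$-flat cones whose bases belong to that subdivision.
\end{lemma}
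\begin{proof}
If the subdivision does not involve $s=a+a'$, we subdivide the cone at the same coordinates. Suppose that it is at $s,z_1,\dots,z_k$. We first subdivide at $a,z_1,\dots,z_k$. Then we subdivide the cone that keeps the coordinate $a$ at $a',z_1-a,\dots,z_k-a$. Omitting the coordinates not involved, the resulting cones are
\[
(a-z_i,\ a',\ z_i,\ z_j-z_i),\qquad (a,\ z_i-a,\ s-z_i,\ z_j-z_i),\qquad (a,\ a',\ z_j-s),
\]
where $j\ne i$ in the first two. All are $u$-flat. The first two have as base the cone where $z_i$ is the smallest of $s,z_1,\dots,z_k$, and the third the cone where $s$ is the smallest.
\end{proof}

The roles of $a$ and $a'$ in this construction may be exchanged.

\begin{prop}\label{heightone}
Assume $\WW(n)$, and $\LL(d)$ for $d<n$. If $|P|=|Q|$ and both $P$ and $Q$ have height one with respect to $u$, then $P\sim Q$.
\end{prop}
\begin{proof}
We may assume that all the cones are $u$-flat. By Proposition \ref{fan} and Lemma \ref{lift} we may assume that any two bases are equal or have disjoint interiors. So it is enough to treat the case of a single base, with coordinates $x_1,\dots,x_{n-1}$. Choose $t\in M$ with $t(u)=1$. Over the base, each cone is given by one of
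\[
\ell\le t\le \ell+x_i,\qquad t\ge\ell,\qquad t\le \ell,
\]
where $\ell$ is an integral form in the $x_i$.

If $P$ has a cone $t\ge \ell$, then $Q$ has a cone $t\ge\ell'$. The bisection at $t-\ell,x_i$ divides $t\geq\ell$ into a cone of the first kind and the cone $t\ge\ell+x_i$. Repeating this on both sides we reach $\ell=\ell'$ and remove the common cone. Cones of the third kind are removed in the same way.

Now look at the fiber over a point of the base with rationally independent coordinates. Distinct forms $\ell$ have distinct values there. Each connected component of the fiber of the support thus gives a chain of cones of $P$ and a chain of cones of $Q$, running from the same form $\ell_0$ to the same form $\ell_1$. After replacing $t$ by $t-\ell_0$, these are $D(A)$ and $D(B)$ with $B$ a rearrangement of $A$.
\end{proof}

\section{An algorithm with bounded weights}\label{sec:algo}

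Fix $v\in N$ and an integer $m\ge2$. The \emph{weight} of $y\in M$ is $w(y)=y(v)$. We call $y$ \emph{null} if $w(y)=0$, \emph{light} if $0<|w(y)|<m$, and \emph{heavy} if $|w(y)|=m$. Heights refer to $v$ unless another vector is named.

\begin{defin}
A star subdivision at the coordinates $y_i$, $i\in I$, is \emph{admissible} if $|w(y_i)-w(y_j)|<m$ for all $i,j\in I$.
\end{defin}

An admissible subdivision keeps the height at most $m$ and creates no new heavy coordinate. The next statement is a local analogue, in any dimension, of \cite[Proposition 12]{TZ}. The choice of an extremal pair in its proof is the rule of \cite[Section 2]{Bak}.

\begin{prop}\label{algo}
Let $\sigma$ have height at most $m$ and let $\psi\in M$.
\begin{enumerate}
\item[1)] If $\psi$ is light, $\sigma$ can be divided into cones adapted to $\psi$ by admissible bisections, none of which is at two null coordinates.
\item[2)] If $w(\psi)=m$ and $\sigma$ has no heavy coordinate, then $\sigma$ has a blowup of height at most $m$, adapted to $\psi$, whose heavy coordinates are among $\pm\psi$.
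\end{enumerate}
\end{prop}
\begin{proof}
Write $\psi=\sum c_iy_i$ and $b_i=w(y_i)$, so that $w(\psi)=\sum b_ic_i$. We only bisect at pairs $(i,j)$ with $c_ic_j<0$. In one of the two new cones the effect is
\[
b_i\mapsto b_i-b_j,\qquad c_j\mapsto c_i+c_j,
\]
and in the other the roles of $i$ and $j$ are exchanged.

Define the complexity of a cone as the pair consisting of $\max c_i-\min c_i$ and the number of indices at which the maximum or the minimum is attained. We order these pairs lexicographically. The new coefficient lies strictly between $c_i$ and $c_j$. Hence the complexity never increases, and it drops when the coefficient that changes was extremal. It is enough to divide a cone which is not adapted into cones of smaller complexity.

Fix $p,q$ with $c_p>0$ maximal and $c_q<0$ minimal. The bisection at $(p,q)$ lowers the complexity in both new cones. A bisection at $(p,j)$ lowers it in one of them. We need only follow the other, where $b_p$ becomes $b_p-b_j$ and $c_p,c_q$ are unchanged. The same holds for $(q,j)$ with $b_q$ in place of $b_p$.

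1) Since $m$ does not divide $w(\psi)$, there is always an index $k$ with $y_k$ light and $c_k\ne0$. If $b_p=b_q=0$, we bisect at $(p,k)$ or $(q,k)$, according to the sign of $c_k$, and then at $(p,q)$. In all the other cases with $|b_p-b_q|<m$ we bisect at $(p,q)$ at once.

Changing the sign of $v$ if necessary, we are left with $b_p-b_q\ge m$, and we use induction on this difference. We have $b_p\ge0\ge b_q$ and $b_pc_p+b_qc_q\ge m>w(\psi)$. So there is an index $j$ with $b_jc_j<0$. Pair it with $p$ if $c_j<0$ and with $q$ if $c_j>0$. If this bisection is admissible we perform it. It lowers $b_p-b_q$ by $|b_j|$ and leaves it nonnegative, so we are done.

The bisection fails to be admissible only if $y_j$ is heavy and its partner is null. Changing the signs of both $\psi$ and $v$ if necessary, we then have
\[
b_p=0,\qquad b_q=-m,\qquad b_j=m,\qquad c_j<0.
\]
We use the index $k$.
\begin{itemize}
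\item If $b_kc_k<0$, we take $k$ in place of $j$.
\item If $b_k,c_k>0$, we bisect at $(j,k)$. In each new cone one of these two coordinates is light and has negative product $bc$, while $b_p,b_q,c_p,c_q$ are unchanged. We are in the previous case.
\item If $b_k,c_k<0$, we bisect at $(p,k)$, at $(p,j)$ and at $(p,q)$, in this order. The value of $b_p$ before these steps is $0$, $|b_k|$ and $|b_k|-m$, so all three are admissible.
\end{itemize}

2) As long as we use admissible bisections there is no heavy coordinate. If $|b_p-b_q|<m$ we bisect at $(p,q)$. Otherwise $b_pc_p$ and $b_qc_q$ are nonzero and have the same sign. If some $b_jc_j$ has the opposite sign, we lower $|b_p-b_q|$ as in 1), and now the bisection is always admissible.

In the remaining case $\sum|b_ic_i|=m$. This forces $c_p=1$, $c_q=-1$, and $b_jc_j=0$ for the other indices. If $c_j\ne0$ for one of them, then $y_j$ is null and $c_j=\pm1$ is extremal. So $j$ forms with $p$ or $q$ an admissible pair of extremal indices, and we bisect there. If there is no such $j$, then $\psi=y_p-y_q$. The bisection at $(p,q)$ gives two adapted cones whose new coordinates are $\pm\psi$.
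\end{proof}

\begin{rem}\label{obstacle}
The assumption on $\sigma$ in 2) matters. Take $n=4$, weights $(m,0,0,1)$ and $\psi=y_1-y_2-y_3$. The two bisections with $c_ic_j<0$ create the heavy forms $y_1-y_2$ and $y_1-y_3$. Neither lies in the span of $y_1$ and $\psi$. If $v$ is primitive, a cone of dimension three cannot have one heavy and two null coordinates.
\end{rem}

We shall also need to control a second vector.

\begin{prop}\label{two}
Let $u\in N$ be primitive. Suppose that each coordinate $y$ of $\sigma$ satisfies
\begin{equation}\label{star}
y(u)=0\ \text{ and }\ |w(y)|<m,\qquad\text{or}\qquad y(u)=\pm1\ \text{ and }\ 0<y(u)w(y)\le m.
\end{equation}
Let $\Psi$ be a finite set of light forms vanishing at $u$. Then admissible bisections divide $\sigma$ into $u$-flat cones adapted to all the forms of $\Psi$.
\end{prop}
\begin{proof}
A bisection at two coordinates with the same nonzero value at $u$ is admissible and preserves \eqref{star}. So we may assume that $\sigma$ is $u$-flat. By \eqref{star}, the coordinates of its base have weights of absolute value less than $m$. Apply Proposition \ref{algo}.1 to the base, with the image of $v$, for each form of $\Psi$ in turn. We claim that every bisection used lifts, as in Lemma \ref{lift}, to admissible ones.

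Only a bisection at $s=a+a'$ and $z$ needs attention. Its lift is a bisection at $(a,z)$ or at $(a',z)$, as we prefer, followed by one whose new coordinates are $\pm(s-z)$. The second is admissible. Suppose that neither choice for the first is. If $w(z)>0$, both $w(a)$ and $w(a')$ are at most $w(z)-m$. Then $w(s-z)\le w(z)-2m<-m$, which is false. The case $w(z)<0$ is symmetric. If $w(z)=0$, both $a$ and $a'$ are heavy, so $s$ is null. But no bisection at two null coordinates is used.
\end{proof}

\section{Remote cones}\label{sec:remote}

In this section and the next, $v$ is primitive and $\HH$ is a nonempty finite set of primitive forms of weight $m$. We denote by $L\subset M_\R$ its span and by $U\subset N_\R$ its zero set. A cone is \emph{of type $\HH$} if it has height at most $m$ and its heavy coordinates lie in $\pm\HH$.

\begin{defin}
A cone $\delta$ is \emph{remote} if some light form is nonnegative on $\delta$ and vanishes on $\delta\cap U$.
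\end{defin}

Every subcone of a remote cone is remote.

\begin{prop}\label{remote}
Let $P$ and $Q$ be dissections with the same support, made of remote cones of type $\HH$. Then they have blowups $\bigsqcup P_i$ and $\bigsqcup Q_i$ of height at most $m$ such that, for each $i$, we have $|P_i|=|Q_i|$ and the heavy coordinates of $P_i$ and $Q_i$ together span a proper subspace of $L$.
\end{prop}
\begin{proof}
For $\delta\in P$ choose a light form $y_\delta$ as in the definition. By the Farkas lemma, $-y_\delta$ is the sum of an element of $L$ and a nonnegative combination of the coordinates $y_i$ of $\delta$. Since the heavy ones lie in $L$, we obtain a form
\begin{equation}\label{farkas}
\lambda_\delta=y_\delta+\sum_{y_i\ \text{not heavy}}c_iy_i\ \in L,\qquad c_i\ge0.
\end{equation}
Choose $C$ such that $|\lambda_\delta|\le C\max_{\chi\in\HH'}|\chi|$ for every $\delta\in P$ and every subset $\HH'\subset\HH$ spanning $L$. Fix an integer $k>Cm$. Let $Y$ consist of the forms $y_\delta$ and the light coordinates of the cones of $P$. Let $\Psi$ be the set of light forms obtained by adding at most $2k$ elements of $\pm\HH$ to an element of $Y$.

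By Proposition \ref{algo}.1 we adapt $P$ and $Q$ to $\Psi$ with admissible bisections. We group the resulting cones according to the open chamber $R$ of the arrangement $\Psi$ that contains their interior. The two groups attached to $R$ have the same support.

Fix a chamber $R$ whose groups are not empty, and let $\HH_R$ be the set of forms in $\HH$ that take both signs on $R$. Suppose that $\pm\chi$, with $\chi\in\HH$, is a coordinate of a cone contained in $\overline R$. Then $\chi^\perp$ meets $\overline R$ in codimension one. It is not a hyperplane of the arrangement, because no integer multiple of $\chi$ is light. Hence $\chi\in\HH_R$, and it is enough to show that $\HH_R$ does not span $L$.

We use the following rule. Let $\psi\in\Psi$ be positive on $R$, let $\chi\in\HH_R$, and put $\psi'=\psi-\operatorname{sgn}(w(\psi))\chi$. This is a light form whose weight has the opposite sign. If $\psi'\in\Psi$, then $\psi'$ is positive on $R$, since otherwise $\pm\chi=\psi-\psi'$ would be positive on $R$.

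Assume that $\HH_R$ spans $L$. Take $\chi_0\in\HH_R$ and a point $x\in R$ in the interior of some $\delta\in P$. Put $x'=x-\chi_0(x)v/m$. If $y\in Y$ is positive on $R$ and has weight $b$, the rule gives
\[
y(x')=\Big(1-\frac{|b|}m\Big)y(x)+\frac{|b|}{m}\big(y-\operatorname{sgn}(b)\chi_0\big)(x)\ \ge\ \frac{y(x)}m .
\]
This applies to $y_\delta$ and to the light coordinates of $\delta$. Null coordinates have the same value at $x$ and $x'$. So \eqref{farkas} gives $\lambda_\delta(x')\ge y_\delta(x)/m>0$.

On the other hand, $2k$ applications of the rule show that $y_\delta\pm k(\chi-\chi_0)$ is positive on $R$ for every $\chi\in\HH_R$. Therefore $|\chi(x')|=|(\chi-\chi_0)(x)|<y_\delta(x)/k$. It follows that $|\lambda_\delta(x')|\le Cy_\delta(x)/k<y_\delta(x)/m$, a contradiction.
\end{proof}

\section{Central cones}\label{sec:central}

We now separate the remote part of two dissections from the rest.

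\begin{prop}\label{central}
Assume $\LL(d)$ for $d<n$. Let $P$ and $Q$ be dissections with the same support, made of cones of type $\HH$. Then they have blowups $P_0\sqcup\dots\sqcup P_s$ and $Q_0\sqcup\dots\sqcup Q_s$, with $|P_i|=|Q_i|$ for all $i$, such that:
\begin{enumerate}
\item[1)] the cones of $P_0$ and $Q_0$ are remote and of type $\HH$;
\item[2)] for $i>0$, both $P_i$ and $Q_i$ have height one with respect to some primitive vector $u_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\chi_0\in\HH$. All the cones constructed will be of type $\HH$. Remote cones that are \emph{set aside} stay in the dissection and are not touched again.

\medskip\noindent\emph{Step 1. Heavy coordinates.}
Apply Proposition \ref{algo}.2, with $\psi=\chi_0$, to each cone without heavy coordinates. Suppose that a resulting cone still has none. In its coordinates $\pm\chi_0=\sum c_iy_i$ with all $c_i\geq0$, and some $y_i$ with $c_i>0$ is light. This $y_i$ vanishes on the intersection of the cone with $U$. So the cone is remote, and we set it aside.

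A bisection at two heavy coordinates of equal weight is admissible and lowers the number of heavy coordinates. Thus we may assume that each remaining cone is of one of three kinds. It is \emph{upper} if its only heavy coordinate has weight $m$, \emph{lower} if its only heavy coordinate has weight $-m$, and \emph{double} if it has exactly one of each weight.

\medskip\noindent\emph{Step 2. The intersections with $U$.}
For such a cone $\delta$, let $F(\delta)$ be the face on which the heavy coordinates vanish. It contains $\delta\cap U$.

Let $h$ be a heavy coordinate and $y$ a light one whose weight has the same sign. The bisection at $(h,y)$ is admissible. The cone where $0\le y\le h$ is remote, and we set it aside. The other cone has the same heavy coordinates and the same face $F(\delta)$. In it $y$ is replaced by $y-h$, which is light with weight of the opposite sign. We call this operation a \emph{carry}.

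After some carries, the weights of the coordinates that are not heavy lie all in $(-m,0]$ or all in $[0,m)$. Then every star subdivision of $F(\delta)$ is induced by an admissible star subdivision of $\delta$. Iterating, we can realize any blowup of $F(\delta)$.

Adapt the faces $F(\delta)$, for $\delta$ in $P$ and in $Q$, to the forms of $\HH$ by Theorem \ref{dcg}. Then apply Proposition \ref{fan} to all the resulting cones, which have dimension less than $n$. We realize these blowups and set aside every remote cone. The cones that remain are called \emph{central}. There is now a smooth fan $\Sigma$ such that, for every central cone $\delta$ of either dissection, $\delta\cap U$ is a face of $\delta$ belonging to $\Sigma$.

By further carries we arrange that the light coordinates have negative weight in the upper cones, and positive weight in the lower and double cones.

\medskip\noindent\emph{Step 3. Cores.}
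Let $\delta$ be central and let $g_1,\dots,g_k$ be the generators dual to its light coordinates. Since $v$ is primitive, $k\ge1$. We call the face $G$ that they generate the \emph{core} of $\delta$. No light coordinate vanishes on $\delta\cap U$, so $G\subset U$ and $G\in\Sigma$. We can write
\begin{equation}\label{u}
v=mu+\sum_{j=1}^k r_jg_j,\qquad u\in N,\quad 0<r_j<m.
\end{equation}
Vectors like $u$ are familiar from Morelli's $\pi$-desingularization \cite{Mor,AMR}. We have $\chi(u)=1$ for all $\chi\in\HH$. In particular $g_1,\dots,g_k,u$ are part of a basis of $N$.

A central cone meeting the relative interior of $G$ has $G$ as a face, because $\Sigma$ is a fan. By \eqref{u} its core is then $G$. Also by \eqref{u}, no light form vanishes on $G$, so each remote cone meets $G$ in a proper subspace. Hence some point $x_0$ in the relative interior of $G$ lies only in central cones with core $G$.

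Let $\cS_P$ and $\cS_Q$ be the sets of these cones in the two dissections, and let $\cS=\cS_P\cup\cS_Q$. Put $\widehat\delta=\delta+\R G$, where $\R G$ is the span of $G$. Comparing the two supports near $x_0$, we get
\begin{equation}\label{theta}
\bigcup_{\delta\in\cS_P}\widehat\delta=\bigcup_{\delta\in\cS_Q}\widehat\delta .
\end{equation}
The rest of the construction only subdivides cones of $\cS$. It is performed for each core independently, so from now on $G$ is fixed.

Let $\pi:N_\R\to B=N_\R/(\R G+\R u)$ be the projection and let $\overline U=\pi(U)$. We regard functions on $B$ as functions on $N_\R$. The differences $\chi-\chi_0$, for $\chi\in\HH$, are forms on $B$ vanishing on $\overline U$. For $\delta\in\cS$, the image $\beta_\delta=\pi(\delta)$ is a smooth cone of full dimension. Its coordinates are the null coordinates of $\delta$ and, if $\delta$ is double, the sum of its two heavy coordinates.

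Choose $f_j\in M$ with $f_j(u)=0$, $f_j(g_j)=1$ and $f_j(g_i)=0$ for $i\ne j$. Then $w(f_j)=r_j$. The coordinate of $\delta$ dual to $g_j$ has weight $r_j-m$ if $\delta$ is upper and $r_j$ otherwise. So it is
\begin{equation}\label{alpha}
f_j-\chi_0-\alpha_{j,\delta}\quad\text{if $\delta$ is upper},\qquad f_j-\alpha_{j,\delta}\quad\text{otherwise},
\end{equation}
for an integral form $\alpha_{j,\delta}$ on $B$. We claim that, for $\delta,\varepsilon\in\cS$,
\begin{equation}\label{key}
\beta_\delta\cap\overline U\ \text{ is a face of }\beta_\delta,\qquad\text{and}\qquad \alpha_{j,\delta}=\alpha_{j,\varepsilon}\ \text{ on }\ \beta_\delta\cap\beta_\varepsilon\cap\overline U .
\end{equation}
Indeed, a point $x\in U$ with $\pi(x)\in\beta_\delta$ lies in $\widehat\delta$, and it lies in $\delta$ after adding a large multiple of $\sum g_j$. So $\beta_\delta\cap \overline U$ is the image of the face $\delta\cap U$, and this image is a face. If also $\pi(x)\in\beta_\varepsilon$, we may take $x$ in $\delta\cap\varepsilon\cap U$. This is a common face containing $G$, so the two coordinates dual to $g_j$ agree on it. Since $\chi_0(x)=0$, the claim follows.

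Call a coordinate $z$ of $\beta_\delta$ \emph{normal} if it vanishes on $\beta_\delta\cap\overline U$. We can add a normal coordinate $z$ to $\alpha_{j,\delta}$, without changing $\widehat\delta$, by cutting off remote cones. Let $y$ be the coordinate \eqref{alpha}. If $z$ is a null coordinate of $\delta$, we bisect at $(y,z)$. This is admissible, and the cone where $0\le y\le z$ is remote. If $z$ is the sum of the heavy coordinates, we make two carries. We call this operation a \emph{shear}. It preserves \eqref{theta} and \eqref{key}.

Each coordinate of a cone occurring in a shear is a heavy form in $\pm\HH$, or a form on $B$, or one of $\pm(f_j-\alpha)$ and $\pm(f_j-\chi_0-\alpha)$ with $\alpha$ a form on $B$. Therefore all these cones, including those cut off, satisfy \eqref{star}.

\medskip\noindent\emph{Step 4. Matching the upper cones.}
Consider the coordinates of the cones $\beta_\varepsilon$ and the differences $\alpha_{j,\varepsilon}-\alpha_{j,\varepsilon'}$, for all upper $\varepsilon,\varepsilon'\in\cS$. By Theorem \ref{dcg} we adapt each upper cone $\delta$ to these forms on $B$. This only requires bisections at pairs of null coordinates, which are admissible.

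Let $\delta'\subset\delta$ be a resulting cone. Among the forms $\alpha_{j,\varepsilon}$, for the original upper cones $\varepsilon$ with $\beta_\varepsilon\supset\beta_{\delta'}$, there is one, say $\alpha_j'$, which is the largest on $\beta_{\delta'}$. The difference $\alpha'_j-\alpha_{j,\delta}$ is nonnegative on $\beta_{\delta'}$. By \eqref{key} it vanishes on the face $\beta_{\delta'}\cap\overline U$. So it is a nonnegative integral combination of normal coordinates. We shear until $\alpha_{j,\delta'}=\alpha_j'$ for all $j$, and set aside the cones cut off.

We keep the names $\cS_P$, $\cS_Q$, $\cS$ for the cones that remain. Properties \eqref{theta}, \eqref{alpha} and \eqref{key} still hold. In addition, two upper cones whose images in $B$ have a common interior point now have the same light coordinates.

\medskip\noindent\emph{Step 5. A common region.}
For $\delta\in\cS$, write $\beta_\delta\cap\overline U=\{\eta\ge0:\eta\in E_\delta\}$ with $E_\delta$ a finite set of integral forms on $B$. Let $d_\delta$ be the maximum of $0$ and the forms $-\eta$, $\eta\in E_\delta$. For a positive integer $K$ define
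\[
\theta_j=\min_{\delta\in\cS}\,(\alpha_{j,\delta}+Kd_\delta),\qquad \Omega=\{x\in N_\R:\ f_j(x)\ge\theta_j(x)\ \text{ for } j=1,\dots,k\}.
\]
Each $\theta_j$ is a continuous piecewise linear function on $B$ whose linear pieces are integral.

By \eqref{key}, the forms $\alpha_{j,\delta}-\alpha_{j,\varepsilon}\pm(\chi-\chi_0)$, for $\chi\in\HH$, vanish on $\beta_\varepsilon\cap\{d_\delta=0\}$. By the Farkas lemma they are at least $-Kd_\delta$ on $\beta_\varepsilon$ when $K$ is large. We fix such a $K$, so that
\begin{equation}\label{dom}
\theta_j\ge\alpha_{j,\varepsilon}+|\chi-\chi_0|\quad\text{on }\beta_\varepsilon,\qquad\text{for all }\varepsilon\in\cS,\ \chi\in\HH.
\end{equation}

We claim that $|\cS_P|\cap\Omega$ and $|\cS_Q|\cap\Omega$ coincide up to a set of measure zero. Let $x\in\delta\cap\Omega$ with $\delta\in\cS_P$, and assume that $\pi(x)$ is not on the boundary of any $\beta_\varepsilon$. By \eqref{theta} we have $x\in\widehat\varepsilon$ for some $\varepsilon\in\cS_Q$. We check that the light coordinates of $\varepsilon$ are nonnegative at $x$.
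\begin{itemize}
\item If $\varepsilon$ is not upper, this follows from \eqref{alpha} and \eqref{dom}.
\item If both $\delta$ and $\varepsilon$ are upper, it follows from Step 4.
\item If only $\varepsilon$ is upper, then $\delta$ has a coordinate $-\chi$ with $\chi\in\HH$. Hence $\chi_0(x)\le|(\chi-\chi_0)(x)|$, and \eqref{dom} applies again.
\end{itemize}
Thus $x\in\varepsilon$. The claim follows by symmetry.

\medskip\noindent\emph{Step 6. Cutting along $\Omega$.}
Let $\delta\in\cS$ and let $\nu$ be the sum of the normal coordinates of $\beta_\delta$. The convex functions $d_\delta$ and $|\chi-\chi_0|$ vanish on the face $\nu=0$, so on $\beta_\delta$ they are bounded by a multiple of $\nu$. We have $\theta_j\le\alpha_{j,\delta}+Kd_\delta$. Moreover, if $\delta$ is upper with heavy coordinate $\chi$, then $\chi_0\ge-|\chi-\chi_0|$ on $\delta$. By \eqref{alpha}, after shears which add a large multiple of $\nu$ to every $\alpha_{j,\delta}$, the cone that remains is contained in $\Omega$. It has height one with respect to $u$.

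This time we do not set aside the cones cut off. They are remote and satisfy \eqref{star}. The boundary of $\Omega$ lies in the hyperplanes $f_j=\ell$, where $\ell$ runs over the linear pieces of $\theta_j$. The forms $f_j-\ell$ are light and vanish at $u$. So Proposition \ref{two} divides each cone cut off into $u$-flat cones, each of which lies in $\Omega$ or has interior disjoint from $\Omega$.

We have now divided the cones of $\cS_P$ and of $\cS_Q$ into cones contained in $\Omega$, of height one with respect to $u$, and remote cones with interior disjoint from $\Omega$. By Step 5, the cones of the first kind have the same union on the two sides. They form the pair $P_i,Q_i$ attached to the core $G$, with $u_i=u$.

Once this is done for every core, all the other cones are remote and of type $\HH$. They form $P_0$ and $Q_0$, whose supports are necessarily equal.
\end{proof}

\section{The proof of the reduction theorem}\label{sec:proof}

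\begin{proof}[Proof of Theorem \ref{main}]
Clearly 2) implies 1), and it implies 3) by Proposition \ref{fan}. Applying 3) to the family $P\cup Q$ gives 2).

By induction on $n$, it remains to prove $\LL(n)$ assuming $\WW(n)$ and $\LL(d)$ for $d<n$. Let $|P|=|Q|$ and fix a primitive vector $v$. Let $m$ be the larger of the heights of $P$ and $Q$ with respect to $v$, and let $r$ be the dimension of the span of their coordinates of weight $\pm m$. We use induction on the pair $(m,r)$, ordered lexicographically. The case $m=1$ is Proposition \ref{heightone}.

Let $m\ge2$, and let $\HH$ be the set of heavy coordinates, with signs chosen so that their weight is $m$. Apply Proposition \ref{central}. For $i>0$ we have $P_i\sim Q_i$ by Proposition \ref{heightone}, applied to the vector $u_i$. By Proposition \ref{remote}, suitable blowups of $P_0$ and $Q_0$ split into pairs with equal supports and smaller $(m,r)$. Hence $P_0\sim Q_0$, and so $P\sim Q$.
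\end{proof}

By \cite[Theorem 2]{TZ}, which proves Oda's conjecture in dimension three, and by Proposition \ref{odaL}, the statement $\LL(3)$ holds. The lower dimensions are classical. We obtain:

\begin{cor}
The statement $\LL(4)$ is equivalent to $\WW(4)$, which concerns words in three letters. If $\LL(n)$ fails for some $n$, then in the first such dimension it fails for two resolutions $D(A)$, $D(B)$ of a hypersurface $pq=z_1^{k_1}\cdots z_{n-1}^{k_{n-1}}$, and this pair is also a counterexample to Oda's conjecture.
\end{cor}

\section{A remark on a game with words}\label{sec:game}

Consider the following game, whose positions are pairs of words that are rearrangements of each other. The first player names two distinct letters. The second player selects one of them, say $x$, the other being $y$. The first player then replaces every occurrence of $x$ in the two words by $xy$ or by $yx$, deciding separately for each occurrence. He wins when the two words are equal. For example, from the position $(xy,\,yx)$ he wins in one round: he produces $yxy$ twice if $x$ is selected, and $xyx$ twice if $y$ is selected.

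\begin{cor}
If the first player can force a win from every position, for every alphabet with at most $n-1$ letters, then $\LL(n)$ holds.
\end{cor}
\begin{proof}
The cones of $D(A)$ are flat with respect to the vector dual to $t$, and they have a common base. Bisect the base at $(x,y)$ and lift this bisection to each cone by Lemma \ref{lift}. Over the half $x\ge y$, where we rename $x-y$ as $x$, a cone corresponding to the letter $x$ is replaced by two cones. They spell $yx$ or $xy$, according to which of its coordinates $a,a'$ is used first. This choice has no effect over the other half. The same holds with $x$ and $y$ exchanged.

So the two answers of the second player correspond to the two halves of the base, and all the choices of the first player can be realized. A winning strategy is a finite tree by K\"onig's lemma, and it yields a common blowup of $D(A)$ and $D(B)$. Theorem \ref{main} now applies.
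\end{proof}

We do not know whether the first player can always win.

\begin{thebibliography}{99}

\bibitem{AMR} D. Abramovich, K. Matsuki, S. Rashid, \emph{A note on the factorization theorem of toric birational maps after Morelli and its toroidal extension}, Tohoku Math. J. 51 (1999).

\bibitem{AP} K. Adiprasito, I. Pak, \emph{All triangulations have a common stellar subdivision}, arXiv:2404.05930.

\bibitem{Bak} P. Bakhtary, \emph{Sharp bounds and canonical blow-ups for toric projectivization}, arXiv:2605.25013.

\bibitem{Chr} C. Christensen, \emph{Strong domination/weak factorization of three dimensional regular local rings}, J. Indian Math. Soc. 45 (1981).

\bibitem{CS} S. D. Cutkosky, H. Srinivasan, \emph{Factorizations of birational extensions of local rings}, Illinois J. Math. 51 (2007).

\bibitem{DSK} S. Da Silva, K. Karu, \emph{On Oda's strong factorization conjecture}, Tohoku Math. J. 63 (2011).

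\bibitem{DCG} C. De Concini, G. Gaiffi, \emph{Projective wonderful models for toric arrangements}, Adv. Math. 327 (2018).

\bibitem{DCP} C. De Concini, C. Procesi, \emph{Complete symmetric varieties II. Intersection theory}, Adv. Stud. Pure Math. 6 (1985).

\bibitem{Karu} K. Karu, \emph{Local strong factorization of toric birational maps}, J. Algebraic Geom. 14 (2005), 165--175.

\bibitem{Mor} R. Morelli, \emph{The birational geometry of toric varieties}, J. Algebraic Geom. 5 (1996).

\bibitem{Oda} T. Oda, \emph{Torus embeddings and applications} (based on joint work with K. Miyake), Tata Institute of Fundamental Research, 1978.

\bibitem{TZ} Y. Tschinkel, Z. Zhang, \emph{Oda's conjecture in dimension 3}, arXiv:2612.15257.

\bibitem{Wlo} J. W{\l}odarczyk, \emph{Decomposition of birational toric maps in blow-ups and blow-downs}, Trans. Amer. Math. Soc. 349 (1997).

\end{thebibliography}

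\end{document}
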